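# Generic jets and the equivariant Morse property for functions of Kirchhoff–Routh type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch, Micheletti and Pistoia proved that functions of Kirchhoff–Routh type are Morse for a generic domain, and asked for an analogue for compact symmetry groups. We strengthen their theorem to jet transversality of every order in dimensions $n\ge3$, and to non-resonance of vortex equilibria in the plane. We prove the equivariant statement for several classes of compact groups, including axial symmetry with weights of one sign. We also show that it is false in general.

## 1. Introduction

Write the Dirichlet Green function of a domain $D\subset\mathbb R^n$, $n\geq 2$, as $\mathcal G_D(x,y)=\Gamma(x-y)-H_D(x,y)$, where $\Gamma$ is the fundamental solution of $-\Delta$. Fix nonzero reals $\lambda_1,\dots,\lambda_N$. For a kernel $k$ put
$$E_k(x)=\sum_{j,l=1}^N\lambda_j\lambda_l\,k(x_j,x_l).$$

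Let $G\subset O(n)$ be a compact group, possibly trivial, with identity component $G^0$. Let $\Omega$ be a bounded invariant domain of class $C^{m+2,\alpha}$, with $m\ge0$ and $0<\alpha<1$. Let $X\supset Y$ be the spaces of equivariant vector fields on $\overline\Omega$ of class $C^1$ and $C^{m+2,\alpha}$, respectively. Let $\mathcal U\subset X$ be the open set of $\psi$ for which $\mathrm{id}+\psi$ is an embedding, and put $\Omega_\psi=(\mathrm{id}+\psi)(\Omega)$. *Generic* means "in a residual subset of $\mathcal B=\mathcal U\cap Y$".

Let $\mathcal F\subset\mathbb R^{nN}$ be the set of configurations of distinct points. Fix an invariant $C^2$ function $f$ on an invariant open set $\mathcal D\subset\mathcal F$, and put
$$E_\psi=E_{H_{\Omega_\psi}},\qquad f_\psi=f-E_\psi\quad\text{on }\mathcal D\cap\Omega_\psi^N .$$
A critical point $x$ is *nondegenerate* if the kernel of the Hessian is $T_x(Gx)$. A function is *$G$-Morse* if all its critical points are nondegenerate.

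### Previous results

Bartsch, Micheletti and Pistoia [1, Theorem 1.1] proved that $f_\psi$ is generically Morse when $G$ is trivial, extending [2] on the Robin function $H(x,x)$. Hu and Bartsch [3] proved an analogue for metrics on surfaces. Nondegeneracy is also known in special geometries, such as convex domains and domains with a small hole; see [4, 5, 6] and their references. The case $\dim G>0$ is posed as an open problem in [1]. To my knowledge, neither that problem nor higher jets have been treated since.

Two points about [1] need care.

* Its proof uses that the $x_j$ are distinct, and some such assumption is necessary. For $\lambda=(1,-1)$ and $f=0$, the whole diagonal is critical in every domain.
* Its Theorem 1.3 states the result for finite $G$, with the proof only indicated. The surjectivity on which that proof rests can fail. For $G=\{\pm I\}$ and $N=1$, the gradient at $0$ vanishes in every invariant domain.

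### New results

Let $\mathcal J^d$ be the space of polynomials of degree at most $d$ of the form
$$\sum_jp_j(y_j)+\sum_{j<l}p_{jl}(y_j,y_l),$$
with $p_j$ arbitrary and $p_{jl}$ harmonic in each variable. The Taylor polynomial $j^d_xE_\psi$ always lies in $\mathcal J^d$. For $n\ge3$ there is no other constraint.

**Theorem A.** *Let $G$ be trivial.*

*(a) Let $n\ge3$. For generic $\psi$, all $d$ and all $x\in\mathcal F\cap\Omega_\psi^N$, the map $\psi'\mapsto j_x^dE_{\psi'}\in\mathcal J^d$ is a submersion at $\psi$. For every smooth submanifold $\mathcal W\subset\mathcal F\times\mathcal J^d$, the map $x\mapsto(x,j^d_xE_\psi)$ is generically transverse to $\mathcal W$. Both statements also hold for multijets of the Robin function, with values in the full multijet space.*

*(b) Let $n\ge2$. Let $\mathcal P$ be a polynomial on symmetric $nN\times nN$ matrices. Assume its top-degree part is nonzero at some $\operatorname{diag}(B_1,\dots,B_N)$ with trace-free $n\times n$ blocks. Then, generically, $\mathcal P(D^2f_\psi(x))\neq0$ at every critical point.*

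*(c) If no nonempty subfamily of the $\lambda_j$ has sum zero, then $f_\psi$ is generically Morse even when $\mathcal D$ is an arbitrary open subset of $\mathbb R^{nN}$.*

The main theorem of [1] is the case $\mathcal P=\det$ of (b). Taking the discriminant shows that the Hessians have simple spectrum. In the plane, (b) shows that generically **every equilibrium of the $N$-vortex system is non-resonant** (Section 5). Part (a) fails for $n=2$, because the Robin function of a simply connected domain satisfies Liouville's equation.

Say that $G$ has *block type* if
$$\mathbb R^n=\mathbb R^{n_0}\oplus\mathbb R^{n_1}\oplus\dots\oplus\mathbb R^{n_p},\qquad G^0=SO(n_1)\times\dots\times SO(n_p),\qquad c:=n_0+p\ge2,$$
where $n_1,\dots,n_p\ge2$ and $G^0$ acts trivially on $\mathbb R^{n_0}$. This includes finite groups, axial symmetry for $n\geq3$, and every compact subgroup of $O(3)$ that is not transitive on the sphere.

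**Theorem B.** *Let $n\ge3$. Then $f_\psi$ is generically $G$-Morse in each of these cases:*

*(a) $G$ is finite;*

*(b) $G$ has block type, and either $N\le2$ or all $\lambda_j$ have the same sign;*

*(c) $G$ is any compact connected group and $N=1$, which includes the Robin function.*

**Theorem C.** *In each of the following cases there are $\Omega$, $\mathcal D$ and a smooth invariant $f$ such that $f_\psi$ is not $G$-Morse for any small $\psi$:*

*(a) $G$ is transitive on $S^{n-1}$ and $N=2$;*

*(b) $G=SU(2)$ acts on $\mathbb C^2\times\mathbb R$ and $N=2$;*

*(c) $G=O(4)$ acts on $\mathbb R^4\times\mathbb R$, $N=12$ and $\lambda_j=(-1)^j$.*

So none of the hypotheses of Theorem B(b) can simply be dropped, and B(c) fails for $N=2$. We do not classify all pairs $(G,\lambda)$ for which the generic Morse property holds.

By Hadamard's formula, a failure of transversality is a quadratic identity among Poisson kernels and their derivatives. We show that, for a generic domain, such an identity survives while a thin infinite cone grows out of the boundary. On a suitable cone its terms decay at different rates and can be separated.

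Analytic continuation to special domains, including boxes, is used for eigenvalue problems in [7, 8]. The use of infinite codimension in boundary perturbation problems goes back to Henry [9].

## 2. Shape derivatives

Let $T$ be a symmetric distribution with finite support in $\mathbb R^n\times\mathbb R^n$. Write it as a finite sum $T=\sum_i\pm\mu_i\otimes\mu_i$, with each $\mu_i$ supported in the projection of $\operatorname{supp}T$. Let $\Sigma$ be the union of the $G$-orbits of these supports. When $\Sigma\subset\Omega_\psi$, put
$$F_T(\psi)=\langle T,H_{\Omega_\psi}\rangle .$$
Call $T$ *stationary at $\psi$* if $DF_T(\psi)=0$ on $X$, or equivalently on its dense subspace $Y$. When working at $D=\Omega_\psi$, we identify fields on $\overline\Omega$ with fields on $\overline D$ by composition.

Choose $\chi\in C_c^\infty(D)$ equal to $1$ near $\Sigma$. Then $u_i:=\mathcal G_D\mu_i=\chi\,(\Gamma*\mu_i)+w_i$, where $w_i\in H_0^1(D)$ and
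$$-\Delta w_i=h_i:=\mu_i+\Delta\big(\chi\,(\Gamma*\mu_i)\big)\in C_c^\infty(D\setminus\Sigma).$$
Let $\phi$ be small and vanish near $\operatorname{supp}\chi$. Put $J=I+D\phi$ and $A_\phi=(\det J)J^{-1}J^{-\top}$. Pulling back to $D$ gives
$$F_T(\psi+\phi)=-\sum_i\pm\langle\mu_i,w_i^\phi\rangle,\qquad -\operatorname{div}(A_\phi\nabla w^\phi_i)=h_i,\quad w_i^\phi\in H_0^1(D).\tag{1}$$
Since $w_i^\phi$ is harmonic near $\Sigma$, we may replace $\mu_i$ in the pairing by a radial mollification.

By Lax–Milgram, (1) is analytic in $\phi$ for the $C^1$ norm. Locally $F_T$ depends only on the boundary values of $\phi$, so a cutoff removes the support condition. Hence $F_T$ is real analytic on its domain in $\mathcal U$. It is jointly smooth in $\psi$ and in the points and coefficients defining $T$.

Differentiating (1) gives Hadamard's formula
$$\partial_\phi F_T=\sum_i\pm\int_D\big(\operatorname{div}\phi\,|\nabla u_i|^2-2D\phi\,\nabla u_i\cdot\nabla u_i\big)=-\int_{\partial D}(\phi\cdot\nu)\,Q_D,\tag{2}$$
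where
$$Q_D(z)=\sum_i\pm\int_G\big(\partial_\nu u_i(gz)\big)^2dg .$$
The second equality holds when the boundary is $C^{2,\alpha}$ near $\operatorname{supp}\phi$.

For $n\ge3$ we use the same definitions on unbounded domains, with $H_0^1$ the completion of $C_c^\infty$ in the Dirichlet norm.

## 3. Growing a cone

In this section $n\ge3$ and $G$ is not transitive on $S^{n-1}$. All orbits in $\mathbb R^n$ then have codimension at least two. For $\omega\subset S^{n-1}$ write $\mathcal C(\omega)=\{r\sigma:r>r_0,\ \sigma\in\omega\}$, with $r_0$ specified below.

**Proposition 1.** *There is a residual set $\mathcal B_*\subset\mathcal B$ with the following property. Let $T$ be stationary at $\psi\in\mathcal B_*$, and let $D=\Omega_\psi$. There are $r_0>0$ and a nonempty invariant open set $O\subset S^{n-1}$ such that $D\cap\mathcal C(O)$ is a radial subgraph $\{r_0<r<R(\sigma)\}$ and the following holds.*

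*Let $\sigma_1\in O$, let $\varepsilon$ be sufficiently small, and let $\omega$ be any nonempty invariant open subset of the $\varepsilon$-neighbourhood $\omega_\varepsilon$ of $G\sigma_1$. Then there is an invariant domain*
$$\widetilde D=(\mathrm{id}+\phi_\omega)(D)\cup\mathcal C(\omega)$$
*such that $Q_{\widetilde D}=0$ on the smooth part of the lateral boundary of the cone, for large $r$. The field $\phi_\omega$ vanishes on $\mathcal C(O)$ and near $\Sigma$, and tends to $0$ in $C^1$ as $\varepsilon\to0$.*

**Proof.** *Step 1: the residual set.* Choose a countable set $\Phi\subset X$ such that, for each orbit, the members of $\Phi$ vanishing near it are dense among all fields vanishing near it. To do so, take a countable base of invariant open sets, and for each a countable dense set of fields vanishing on it.

The distributions $T$ involving at most $M$ points and $M$ derivatives are parametrized by their points and coefficients, $a\in\mathbb R^e$. Let $\mathcal R_M$ be the countable ring of functions of $(a,\psi)$ generated by all iterated derivatives of $F_T$ along members of $\Phi$.

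Take $q_0,\dots,q_e\in\mathcal R_M$, and take $\xi_0,\dots,\xi_e$ from a fixed countable subset of $Y$ that is dense in $X$. The set
$$\{(a,\psi):q_0=\dots=q_e=0,\ \det(\partial_{\xi_j}q_i)\ne0\}$$
is locally closed, so its projection to the $\psi$ variable is an $F_\sigma$. This projection meets each affine space $\psi+\operatorname{span}(\xi_j)$ in a smooth image of an $e$-dimensional manifold, which is a null set. It is therefore meagre in $\mathcal B$.

Let $\mathcal B_*$ be the complement of all these projections. For $\psi\in\mathcal B_*$ and any $a$, the $\psi$-differentials of the elements of $\mathcal R_M$ vanishing at $(a,\psi)$ span a space of dimension at most $e$.

*Step 2: stationarity persists in finite codimension.* Fix $\psi\in\mathcal B_*$ and a stationary $T$, and write $F=F_T$. Let $z_0\in\partial D$ be farthest from the origin. Let $X_0$ be the space of fields vanishing near $Gz_0$, and let $\Phi_0=\Phi\cap X_0$. In the ring generated by the derivatives of $F$ along $\Phi_0$, let $I$ be the ideal of functions vanishing at $\psi$.

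Choose $q_1,\dots,q_k\in I$ and $\phi_1,\dots,\phi_k\in\Phi_0$ with $\det(\partial_{\phi_j}q_i)(\psi)\ne0$ and $k$ maximal. By Step 1, $k$ is finite; it may be zero. Put $\phi_t=\sum_{i\le k}t_i\phi_i$. For $\beta$ in a small ball of $X$, the equation $q(\psi+\beta+\phi_t)=0$ has a unique small solution $t(\beta)$, which is analytic in $\beta$. We claim that
$$\partial_\xi F(\psi+\beta+\phi_{t(\beta)})=0\qquad\text{for all }\xi\in X_0\text{ and all small }\beta\in X_0.\tag{3}$$

For $\phi\in\Phi_0$, consider the derivation
$$Vh=\det\begin{pmatrix}\partial_{\phi_j}q_i&\partial_\phi q_i\\ \partial_{\phi_j}h&\partial_\phi h\end{pmatrix}.$$
Maximality of $k$ gives $V(I)\subset I$. Along the curve $s\mapsto\psi+s\phi+\phi_{t(s\phi)}$, $V$ is a nonvanishing multiple of $d/ds$. So every $h\in I$ vanishes to infinite order on this curve at $s=0$, and hence identically. Take $h=\partial_\xi F$ with $\xi\in\Phi_0$. Density of $\Phi_0$ in $X_0$ gives (3).

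*Step 3: thin attachments have a small effect.* Enlarge the list $\phi_1,\dots,\phi_k$ to $\phi_1,\dots,\phi_d$ by adding the finitely many fields that occur in $q$. Multiply them by an invariant cutoff equal to $1$ near $\partial D$ and $0$ near $\operatorname{supp}\chi$. This does not affect (3).

Near $Gz_0$ the boundary is a radial graph. Put $\sigma_0=z_0/|z_0|$. Choose a small invariant neighbourhood $O'$ of $G\sigma_0$, and choose $r_0<|z_0|$ close to $|z_0|$, so that $\mathcal C(O')$ meets $D$ in a radial subgraph and misses the supports of $\chi$ and the $\phi_i$. Extend the $\phi_i$ by zero to $\mathcal C(O')$. Put $O=O'\setminus G\sigma_0$ and fix $\sigma_1\in O$.

Let $D'$ be any open set with $D\subset D'\subset D\cup\mathcal C(\omega_\varepsilon)$. Define $F_{D'}(t)$ by (1) on $D'$, with $\phi=\sum_{i\le d}t_i\phi_i$. By Lax–Milgram and Sobolev's inequality, these functions are holomorphic and uniformly bounded on a fixed ball of $\mathbb C^d$.

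As $\varepsilon\to0$, any weak limit of the solutions of (1) vanishes almost everywhere outside $D$. It therefore lies in $H_0^1(D)$ and is the solution on $D$. By Montel's theorem, $F_{D'}\to F_D$ locally uniformly with all derivatives, uniformly in $D'$.

Each $q_i$ is a polynomial in derivatives of $F$ along $\phi_1,\dots,\phi_d$. Let $q_{D'}(t)$, $t\in\mathbb R^k$, be given by the same polynomials in the derivatives of $F_{D'}$ at $(t,0)$. For small $\varepsilon$, $q_{D'}$ has exactly one zero $t(D')$ in a fixed small ball. This zero is nondegenerate, and $t(D')\to0$ uniformly as $\varepsilon\to0$.

*Step 4: continuation.* Fix $r_0<r_1<r_2<R(\sigma_1)$, so that $R>r_2$ on $\omega_\varepsilon$ for small $\varepsilon$. Choose a smooth invariant function $b\ge0$ on the sphere with $\{b>0\}=\omega$. Choose a smooth nondecreasing $\kappa$ with $\kappa=0$ for $r\le r_1$ and $\kappa=1$ for $r\ge r_2$. Then $\beta(r\sigma)=\kappa(r)b(\sigma)\sigma$ belongs to $X_0$. The domains $D_s=(\mathrm{id}+s\beta)(D)$ increase to $D\cup\mathcal C(\omega)$ as $s\to\infty$.

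The map $\mathrm{id}+s\beta$ moves points only within a closed truncated cone at positive distance from the supports of the $\phi_i$. So $\mathrm{id}+s\beta+\phi_t$ is an embedding for all $s\ge0$ and all $t$ in a fixed small ball. By the implicit function theorem, $t_s=t(D_s)$ is analytic in $s\in[0,\infty)$. Thus (3) continues analytically:
$$\partial_\xi F(\psi+s\beta+\phi_{t_s})=0\qquad(s\ge0,\ \xi\in X_0).$$

Let $\zeta$ be a smooth equivariant field compactly supported in $\{|y|>2|z_0|\}$, and take $\xi=\zeta\circ(\mathrm{id}+s\beta)$. Then the volume integral in (2), with field $\zeta$, vanishes on $(\mathrm{id}+\phi_{t_s})(D_s)$.

Choose $s\to\infty$ with $t_s\to t_*$, and put $\phi_\omega=\phi_{t_*}$. The spaces $H_0^1(D_s)$ increase and have dense union in $H_0^1(D\cup\mathcal C(\omega))$. The coefficients in (1) converge uniformly. Hence the solutions converge strongly in energy, and the volume integral vanishes on $\widetilde D$ too.

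Near the orbit of a smooth lateral point, $\zeta\cdot\nu$ can be any invariant test function. So (2) gives $Q_{\widetilde D}=0$ there. ∎

## 4. Non-resonant cones

Let $n\ge3$ and let $G$ have block type. Put $K=\prod_{i\ge1}O(n_i)$. Since $G$ permutes the blocks, $\widehat G=GK$ is a compact group. It has the same identity component as $G$ and the same orbits in $\mathbb R^n$. Call $G$ *exceptional* if $G^0$ is $SO(3)\subset O(4)$ or $SO(3)\times SO(3)\subset O(6)$.

Let $\rho_i$ be the radius in the $i$-th block, and let $S_+$ be the unit sphere in $\mathbb R^{n_0}\times(0,\infty)^p$. For $\mathbf m\in\mathbb N_0^p$, let $\mathcal H_{\mathbf m}$ be the tensor product of the spaces of spherical harmonics of degrees $m_i$ on the blocks. These are pairwise inequivalent, absolutely irreducible representations of $K$.

Separate off $\mathcal H_{\mathbf m}$ and multiply by $\prod\rho_i^{(n_i-1)/2}$. This turns $-\Delta$ into $-\Delta_{\mathbb R^c}+W_{\mathbf m}$, where
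$$W_{\mathbf m}=\sum_{i=1}^p\frac{(m_i+n_i/2-1)^2-1/4}{\rho_i^2}.$$
Different $\mathbf m$ give different potentials. For a domain $\omega'\Subset S_+$, let $\gamma_{\mathbf m,k}^2$, with $\gamma_{\mathbf m,k}>0$, be the Dirichlet eigenvalues of $-\Delta_{S^{c-1}}+W_{\mathbf m}+(c-2)^2/4$. The corresponding decaying harmonic functions in $\mathbb R^n$ are homogeneous of degree $1-n/2-\gamma_{\mathbf m,k}$.

**Lemma 2.** *For a dense set of $\sigma_1\in S_+$, every neighbourhood of $\sigma_1$ contains a piecewise smooth domain $\omega'$ for which*
$$\gamma_{\mathbf m,k}+\gamma_{\mathbf m,l}=\gamma_{\mathbf m',k'}+\gamma_{\mathbf m',l'}\tag{4}$$
*holds only if $\mathbf m=\mathbf m'$ and $\{k,l\}=\{k',l'\}$, or if $G$ is exceptional and $\mathbf m=\mathbf m'=0$.*

**Proof.** In an analytic one-parameter family of Dirichlet problems, all eigenvalues can be labelled analytically [10, Ch. VII, §§3–4]. There are only countably many relations (4). So it suffices to find an analytic family in which no forbidden relation holds identically.

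*Case $c=2$.* Take $\omega'=(\theta-\varepsilon/2,\theta+\varepsilon/2)$. The eigenvalues are simple, hence analytic in $(\theta,\varepsilon)$. Put $s=k\pi$ and $W=W_{\mathbf m}(\theta)$. Rescaling and first-order perturbation theory give
$$(\varepsilon\gamma_{\mathbf m,k})^2=s^2+\varepsilon^2W+\varepsilon^4\frac{W''}2\Big(\frac1{12}-\frac1{2s^2}\Big)+O(\varepsilon^5),$$
so
$$\varepsilon\gamma_{\mathbf m,k}=s+\frac{\varepsilon^2W}{2s}+\varepsilon^4\Big(\frac{W''}{48s}-\frac{W''+W^2}{8s^3}\Big)+O(\varepsilon^5).$$
Put $A_j=k^{-j}+l^{-j}$, define $A_j'$ likewise, and write $\widetilde W=W_{\mathbf m'}$. If (4) holds identically, then
$$k+l=k'+l',\qquad A_1W=A_1'\widetilde W,\qquad A_3(W''+W^2)=A_3'(\widetilde W''+\widetilde W^2).$$

If $W\equiv0$, then $\widetilde W\equiv0$. This is exactly the exceptional case with $\mathbf m=\mathbf m'=0$.

Otherwise $\widetilde W=\tau W$ with $\tau>0$. For $\operatorname{Im}\theta>0$, the function $W=a_1\sin^{-2}\theta+a_2\cos^{-2}\theta$ is a power series in $e^{2i\theta}$ without constant term. So $W''$ and $W^2$ are linearly independent. Hence $A_3=\tau A_3'=\tau^2A_3'$, and $\tau=1$. It follows that $\mathbf m=\mathbf m'$ and $A_1=A_1'$. Together with $k+l=k'+l'$, this gives $\{k,l\}=\{k',l'\}$.

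*Case $c\ge3$.* Put $d=c-1\ge2$. We first find a domain $\omega_0\subset\mathbb R^d$ whose Dirichlet eigenvalues $s_k^2$ satisfy no nontrivial relation $s_k+s_l=s_{k'}+s_{l'}$.

For the box $\prod_i(0,\pi/\sqrt{a_i})$ we have $s_k=(\sum k_i^2a_i)^{1/2}$, $k\in\mathbb N^d$. For pairwise non-proportional $k$, these functions of $a$ have different branch loci and are linearly independent. So for generic $a$ the spectrum is simple, and any nontrivial relation has all four indices on one ray.

Now displace the face $x_d=0$ outward by $\tau V$, where $V$ is smooth and supported in a fixed ball inside that face. Hadamard's formula gives
$$\dot s_k=-c_k\int V\prod_{i<d}\sin^2(k_i\sqrt{a_i}\,x_i),\qquad c_k>0.$$
Distinct indices on one ray have distinct $k_1$, so these products are linearly independent on the ball. By Baire's theorem, a single $V$ breaks all the remaining relations to first order. All but countably many small $\tau$ then give a suitable $\omega_0$.

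Choose $\sigma_1$ so that the numbers $W_{\mathbf m}(\sigma_1)$ are pairwise distinct, and take $\omega'=\exp_{\sigma_1}(\varepsilon\omega_0)$. The rescaled problems are analytic in $\varepsilon$. By min–max,
$$\varepsilon\gamma_{\mathbf m,k}=p_k(\varepsilon)+\frac{\varepsilon^2W_{\mathbf m}(\sigma_1)}{2s_k}+O(\varepsilon^3),$$
where $p_k$ is independent of $\mathbf m$ and $p_k(0)=s_k$. If (4) holds identically, order zero gives $\{k,l\}=\{k',l'\}$. Order two then gives $\mathbf m=\mathbf m'$. ∎

Let $\overline T$ be the average of $T$ under the diagonal action of $\widehat G$. Put $T'=\overline T$ if $G$ is not exceptional. If $G$ is exceptional, put $T'=\overline T-\overline T^{\,0}$, where $\overline T^{\,0}$ is the average of $\overline T$ under $K\times K$.

**Proposition 3.** *If $T$ is stationary at $\psi\in\mathcal B_*$, then $\langle T',u\otimes u'\rangle=0$ for all $u,u'$ harmonic near $\Sigma$.*

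**Proof.** The finite group $\widehat G/K$ acts faithfully on $S_+$. Choose $\sigma_1$ as in Lemma 2, in the image of $O$ and with trivial stabilizer in $\widehat G/K$. Take a small $\omega'$ as in that lemma, and let $\omega_1\subset S^{n-1}$ be its preimage. Then $G\omega_1$ is a disjoint union of copies of $\omega_1$. Apply Proposition 1 with $\omega=G\omega_1$, and put
$$C(y,y')=\big\langle\overline T,\ \mathcal G_{\widetilde D}(\cdot,y)\otimes\mathcal G_{\widetilde D}(\cdot,y')\big\rangle .$$
This kernel is symmetric, $K$-invariant, and harmonic in each variable off $\Sigma$. Moreover $\partial_\nu\partial_{\nu'}C(z,z)=Q_{\widetilde D}(z)$.

Expand $C$ on the far part of $\mathcal C(\omega_1)$. Finite energy excludes growing modes. By Schur's lemma,
$$C(y,y')=\sum_{\mathbf m,k,l}c^{\mathbf m}_{kl}\,Z_{\mathbf m}\;r^{1-n/2-\gamma_{\mathbf m,k}}\,r'^{\,1-n/2-\gamma_{\mathbf m,l}}\,e_{\mathbf m,k}(\sigma)\,e_{\mathbf m,l}(\sigma'),\qquad c^{\mathbf m}_{kl}=c^{\mathbf m}_{lk}.$$
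Here $e_{\mathbf m,k}$ is the eigenfunction on $\omega'$ divided by $\prod\rho_i^{(n_i-1)/2}$. The factor $Z_{\mathbf m}$ is the reproducing kernel of $\mathcal H_{\mathbf m}$, which is a positive constant on the diagonal.

By Weyl's law and elliptic estimates, the series and its derivatives converge absolutely for large $r,r'$, locally up to the smooth lateral boundary. So in the identity $Q_{\widetilde D}=0$, the coefficient of each power of $r$ vanishes. Lemma 2 gives
$$c^{\mathbf m}_{kl}\,\partial_\nu e_{\mathbf m,k}\,\partial_\nu e_{\mathbf m,l}=0,$$
except possibly for $\mathbf m=0$ in the exceptional cases. By unique continuation, each normal derivative is nonzero on a dense open subset of the smooth boundary. Hence $c^{\mathbf m}_{kl}=0$.

Thus the kernel $C'$ obtained by replacing $\overline T$ with $T'$ vanishes on an open set. Since $\widetilde D\setminus\Sigma$ is connected, $C'=0$ on $(\widetilde D\setminus\Sigma)^2$.

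Finally, let $\eta$ be a cutoff equal to $1$ near $\Sigma$ and supported where $u,u'$ are harmonic. Then $\langle T',u\otimes u'\rangle=\iint C'(y,y')\,\Delta(\eta u)(y)\,\Delta(\eta u')(y')\,dy\,dy'=0$. ∎

## 5. A genericity criterion and the proof of Theorem A

Write $\dot E_\phi=\partial_\phi E_\psi$ for $\phi\in Y$. Let $S\subset\mathcal D$ be a $G^0$-invariant $C^2$ submanifold on which $\dim Gx$ is constant. Among the pairs $(x,\psi)$ with $x\in S$ critical for $f_\psi$, fix a closed $G^0$-invariant set of *bad* pairs. Unless stated otherwise, bad means degenerate.

**Lemma 4.** *Suppose the following hold for a dense set of $\psi$ and all $x\in S\cap\Omega_\psi^N$.*

**(T)** *If $w\in T_xS$ and $\partial_w\dot E_\phi(x)=0$ for all $\phi$, then $w\in T_x(Gx)$.*

**(R)** *If $(x,\psi)$ is bad and $x$ is nondegenerate for $f_\psi|_S$, then there are $\psi'$ arbitrarily close to $\psi$ such that $x$ is critical for $f_{\psi'}|_S$ but $(x,\psi')$ is not bad.*

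*Then a generic $\psi$ has no bad point in $S$.*

**Proof.** Fix a compact $G^0$-invariant set $S_0\subset S$ and $\delta>0$. Let $S_\psi$ be the set of $x\in S_0$ with $\operatorname{dist}(x_j,\mathbb R^n\setminus\Omega_\psi)\ge\delta$ for all $j$. The set of $\psi$ with a bad point in $S_\psi$ is closed. It suffices to show that its interior is empty.

Suppose not, and choose an interior point $\psi$ in the dense set. Cover $S_\psi$ by the orbits of finitely many submanifolds of $S$ complementary to the orbits. By (T), we may apply parametric transversality to the differential of $f_\psi$ on these submanifolds, using finitely many fields $\phi$. These maps are $C^1$ between spaces of equal dimension, which is enough for Sard's theorem.

After a small change of $\psi$, the critical orbits of $f_\psi|_S$ in $S_\psi$ are therefore nondegenerate and finite in number. They continue uniquely to nondegenerate critical orbits $G^0x^a(\psi')$ of $f_{\psi'}|_S$. For $\psi'$ near $\psi$, these contain all critical points in $S_{\psi'}$.

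The finitely many closed sets $\{\psi':(x^a(\psi'),\psi')\text{ is bad}\}$ thus cover a neighbourhood of $\psi$. One of them has an interior point in the dense set. This contradicts (R). ∎

**Proof of Theorem A(a).** Let $\psi\in\mathcal B_*$ and let $\Sigma\subset\Omega_\psi$ be finite. The $d$-jet of $H_{\Omega_\psi}$ on $\Sigma\times\Sigma$ lies in the space of jets of symmetric kernels harmonic in each variable. That space is spanned by the jets of $u\otimes u'+u'\otimes u$, with $u,u'$ harmonic near $\Sigma$.

A linear functional that annihilates all shape derivatives of this jet is given by a stationary $T$. By Proposition 3 it annihilates the whole space. So
$$\psi'\mapsto j^d_{\Sigma\times\Sigma}H_{\Omega_{\psi'}}\ \text{ is a submersion at $\psi$ onto that space.}\tag{5}$$

Products of two harmonic polynomials span all polynomials. To see this, use Calderón's device: for $\eta\perp\xi$ with $|\eta|=|\xi|$, expand
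$$(2\xi\cdot y)^d=\big((\xi+i\eta)\cdot y+(\xi-i\eta)\cdot y\big)^d.$$
Hence (5) gives both submersion statements.

Transversality on a compact part of $\mathcal W$, at points at distance at least $\delta$ from the boundary, is an open condition on $\psi$. It is dense by parametric transversality near points of $\mathcal B_*$. A countable intersection finishes the proof.

**Proof of A(b).** Apply Lemma 4 with $S=\mathcal D$, calling a critical point bad if $\mathcal P(D^2f_\psi)=0$. Let $B$ be the block-diagonal matrix in the hypothesis. The polynomial $\tau\mapsto\mathcal P(D^2f_\psi(x)+\tau B)$ is not identically zero. So for (R) it suffices to add $\tau B$ to the Hessian without changing the gradient. For $n\ge3$, this and (T) follow from (a).

For $n=2$, replace $D=\Omega_\psi$ by $\varphi(D)$, where $\varphi=\mathrm{id}+\tau\xi$ and $\xi$ is a complex polynomial. Conformal invariance gives
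$$H_{\varphi(D)}(\varphi(y),\varphi(y'))=H_D(y,y')-\frac1{2\pi}\log\Big|\frac{\varphi(y)-\varphi(y')}{y-y'}\Big|.\tag{6}$$
Choose $\xi(x_j+y)=b_jy^{d+1}+O(y^{d+2})$ for each $j$. Then $j_x^dE_\psi$ changes by exactly
$$-\frac{(d+1)\tau}{2\pi}\sum_j\lambda_j^2\operatorname{Re}(b_jy_j^d).$$
The case $d=1$ gives (T), and $d=2$ gives (R).

**Proof of A(c).** Apply Lemma 4 to each set $S$ of configurations with a fixed pattern of coincidences. For a cluster $J$ of coinciding points, put $\Lambda_J=\sum_{j\in J}\lambda_j\ne0$. Condition (T) is the collision-free statement with weights $\Lambda_J$. For (R), it suffices to add small multiples of a nondegenerate quadratic form to the 2-jet.

For $n\ge3$, let $h$ be a nondegenerate harmonic quadratic form. Apply (5) to the kernel equal to $1\otimes h+h\otimes1$ at each diagonal point of $\Sigma\times\Sigma$, in centred coordinates, and to zero at the other points. This gives the form $2\sum_J\Lambda_J\sum_{j\in J}\lambda_jh(y_j)$.

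For $n=2$, formula (6) with $d=2$ gives the real part of
$$\sum_J\Big(2\Lambda_J\sum_{j\in J}\lambda_jy_j^2+\big(\sum_{j\in J}\lambda_jy_j\big)^2\Big).$$
The $J$-block has determinant $\frac32\prod_{j\in J}(2\Lambda_J\lambda_j)\ne0$. ∎

**Non-resonance.** Let $n=2$. The linearization of $\lambda_j\dot x_j=\nabla^\perp_{x_j}f_\psi$ at an equilibrium has eigenvalues $\pm\theta_1,\dots,\pm\theta_N$. For $k\in\mathbb Z^N\setminus\{0\}$, take the product of $\sum_j\pm k_j\theta_{\pi(j)}$ over all signs and permutations $\pi$. This is a homogeneous polynomial in the Hessian. It satisfies the hypothesis of A(b), since trace-free blocks realize arbitrary real $\theta_j$.

Hence, generically, $\theta_1,\dots,\theta_N$ are linearly independent over $\mathbb Q$ at every equilibrium. For smooth $f$, Lyapunov's centre theorem then applies to every purely imaginary pair.

## 6. Proof of Theorem B(a) and (b)

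### Two preliminary facts

Fix $(x,\psi)$. For a finite family $\mathcal V$ of vectors in $\mathbb R^{nN}$ and $w\in\mathbb R^{nN}$, call
$$L=\sum_{v\in\mathcal V}\partial_v^2+\partial_w$$
*null* if $L\dot E_\phi(x)=0$ for all $\phi$. In that case the distribution $T$ given by $\langle T,k\rangle=LE_k(x)$ is stationary. With $\mu=\sum\lambda_j\delta_{x_j}$, regarded as a function of $x$, it is
$$T=2\sum_v\partial_v\mu\otimes\partial_v\mu+\mu\otimes L\mu+L\mu\otimes\mu .\tag{7}$$

**Duality.** *Let $Z\subset\mathbb R^{nN}$ be a subspace. Either some $\phi$ has $d\dot E_\phi(x)=0$ and $D^2\dot E_\phi(x)|_Z$ positive definite, or there is a null $L$ with $\emptyset\ne\mathcal V\subset Z\setminus\{0\}$.*

Indeed, a linear space of quadratic forms containing no positive definite form is annihilated by some nonzero $\sum v\otimes v$. So in the absence of such a $\phi$, the quantity $\sum_v\partial_v^2\dot E_\phi(x)$ vanishes whenever $d\dot E_\phi(x)$ does. It therefore equals $-\partial_w\dot E_\phi(x)$ for some $w$.

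**Approximation.** *A smooth $u$ with $\Delta u=0$ on $\Sigma$ is a $C^2$ limit of functions harmonic near $\Sigma$.*

Take $u+\Gamma*(\chi_\varepsilon\Delta u)$, where $\chi_\varepsilon$ is an invariant cutoff at distance $\varepsilon$ from $\Sigma$. Since $\|\chi_\varepsilon\Delta u\|_{C^{0,1/2}}=O(\varepsilon^{1/2})$, Schauder's estimate gives convergence. This construction preserves invariance.

### Strata and null operators

Let $G$ have block type, and write $x_j^i$ for the component of $x_j$ in block $i$. Partition $\mathcal F$ according to the following data:

* the ranks of $(x_1^i,\dots,x_N^i)$, for $i\ge1$;
* the $\widehat G$-orbit types of all pairs $(x_j,x_l)$, including $j=l$;
* which of the relations $(x_a,x_b)\in gK(x_j,x_l)$ hold, for $gK\in\widehat G/K$.

This gives finitely many $K$-invariant semialgebraic sets. Repeatedly removing the $C^2$-regular points of top dimension splits them into finitely many $K$-invariant $C^2$ manifolds. Let $S$ be the intersection of one of these with $\mathcal D$. We verify (T) and (R) for $\psi\in\mathcal B_*$ and $x\in S\cap\Omega_\psi^N$, with $\Sigma=\bigcup_jGx_j$.

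If $G$ is exceptional, call a pair *split* when $K(x_j,x_l)=Kx_j\times Kx_l$. If $G$ is not exceptional, no pair is called split. Let $\iota\in K$ act as $-1$ on all blocks $i\ge1$. A smooth $\widehat G$-invariant kernel is *admissible* if $k(\iota y,y')=-k(y,y')$ near the orbit of every split pair.

**Lemma 5.** *Let $L$ be null.*

*(i) $v_j\in T_{x_j}(Gx_j)$ for all $v\in\mathcal V$ and all $j$.*

*(ii) $LE_k(x)=0$ for every admissible $k$.*

*(iii) If $G$ is exceptional, $L=\partial_w$ with $w\in T_xS$, and $x_j$ is fixed by $K$, then $w_j=0$.*

**Proof.** By Proposition 3 and approximation, $T'$ annihilates $u\otimes u'$ whenever $\Delta u=\Delta u'=0$ on $\Sigma$. Any smooth function can be made to satisfy this condition by adding a smooth multiple of $\operatorname{dist}(\cdot,\Sigma)^2$. This does not change its 1-jet on $\Sigma$.

If $u=0$ on $\Sigma$, then (7) gives
$$\langle\overline T,u\otimes u\rangle=2\sum_v\int_{\widehat G}\Big(\sum_l\lambda_l\nabla u(gx_l)\cdot gv_l\Big)^2dg .$$
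When this vanishes, so does the integrand at the identity. If $G$ is not exceptional, take $u$ supported near $x_j$, with $u=\Delta u=0$ on $\Sigma$ and arbitrary normal gradient at $x_j$. This proves (i).

If $G$ is exceptional, use instead $u-u\circ h$ with $h\in K$, which has zero $K$-average. When $x_j$ is not fixed by $K$, choose $h$ with $h^{-1}x_j\notin\{x_1,\dots,x_N\}$. This proves (i) at $x_j$. When $x_j$ is fixed, $h=\iota$ gives $v_j\in\mathbb R^{n_0}$.

For $n=6$ we have $n_0=0$, so (i) is proved. Part (iii) holds there because $x_j=0$ throughout $S$.

It remains to treat points on the axis of $\mathbb R\times\mathbb R^3$. Put $\zeta=y^0+i\rho$, where $\rho$ is the distance to the axis. The kernel $C$ from Proposition 3 is $K\times K$-invariant, so $\rho\rho'C$ is harmonic in each of the planar variables $\zeta,\zeta'$. Hence
$$\Theta(\zeta)=\partial_\zeta\partial_{\zeta'}(\rho\rho'C)\big|_{\zeta'=\zeta}$$
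is holomorphic on the connected meridian section of $\widetilde D\setminus\Sigma$. On the far lateral boundary it is a multiple of $Q_{\widetilde D}=0$. So $\Theta\equiv0$.

Let $U_x$ be the $K$-average of $\mathcal G_{\widetilde D}\mu$. Then
$$\Theta=\int_{\widehat G}L\big[(\partial_\zeta(\rho U_{gx}))^2\big]\,dg.$$
A point of weight $\lambda_l$ at height $a$ on the axis contributes the pole $c_0\lambda_l(\zeta-a)^{-2}$ to $\partial_\zeta(\rho U)$, where $c_0\ne0$ is universal. The remainder is holomorphic near $a$ by odd reflection. The vectors $v_l$ at axis points are axial, and the transverse parts of the $w_l$ average to zero.

At the height of $x_j$, the sixth-order coefficient of $\Theta$ is therefore a nonzero multiple of $\sum\lambda_l^2\sum_v|v_l|^2$. The outer sum runs over all $(gK,l)$ with $gx_l=x_j$. Hence $v_j=0$, which completes (i).

In the situation of (iii), the fifth-order coefficient is a nonzero multiple of $\sum\lambda_l^2\,gw_l$, over the same indices. The relations $gx_l=x_j$ persist on $S$, so $gw_l=w_j$. Hence $w_j=0$.

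We now prove (ii). By (i), the distributions $\mu$, $\partial_v\mu$, $L\mu$ and their translates under $\widehat G$ annihilate multiples of $\operatorname{dist}(\cdot,\Sigma)^2$. So $T'$ annihilates $u\otimes u'$ for all smooth $u,u'$, and $T'=0$. This proves (ii) when $G$ is not exceptional.

In the exceptional cases it shows that $\overline T$ is $K\times K$-invariant. Its support lies in finitely many diagonal $K$-orbits, and $K\times K$-orbits are connected. So it is supported on orbits of split pairs. It therefore annihilates admissible kernels. ∎

We shall use one more observation. Suppose every $(v_j,v_l)$ is tangent to the orbit of $(x_j,x_l)$. Then $v_j^0=0$ and
$$v^i_j\cdot x^i_l+x^i_j\cdot v^i_l=0.\tag{8}$$
If, in addition, $v_j^i=\xi_ix_j^i$ for linear maps $\xi_i$, then (8) lets us choose the $\xi_i$ skew-symmetric. Hence $v\in T_x(Gx)$.

### Verification of (T)

Let $\partial_w$ be null, with $w\in T_xS$. Take a non-split pair $(x_j,x_l)$; in case (a) take only $j=l$. Let $\mathcal O$ be its $\widehat G$-orbit, and let $k$ be invariant and supported near $\mathcal O$. For $x'\in S$ near $x$,
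$$E_k(x')=\Lambda\,k(x_j',x_l'),\qquad \Lambda=\sum_{(x_a,x_b)\in\mathcal O}\lambda_a\lambda_b .$$
All terms of $\Lambda$ have the same sign. For $j=l$ they are squares, and otherwise this follows from hypothesis (b). So $\Lambda\neq0$.

By Lemma 5(ii), $(w_j,w_l)$ annihilates all invariant functions. It is also tangent to an orbit-type stratum. By the slice theorem it is tangent to $\mathcal O$. For finite $G$ this gives $w=0$.

A diagonal pair is split only if $x_j$ is fixed by $K$, and then Lemma 5(iii) applies. So each $w_j$ is tangent to $Gx_j$. It follows that $(w_j,w_l)$ is tangent to the pair orbit for split pairs too.

Suppose $\sum_ja_jx_j^i=0$. Since the rank is constant on $S$, the vector $\sum_ja_jw_j^i$ lies in the span of the $x_l^i$. By (8) it is orthogonal to that span, so it is zero. Thus $w_j^i=\xi_ix_j^i$ for linear maps $\xi_i$, and $w\in T_x(Gx)$.

### Verification of (R)

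Let $x$ be critical for $f_\psi$. By (T), the set of $\psi'$ for which $x$ is critical for $f_{\psi'}|_S$ is a submanifold near $\psi$. Its tangent space is $\{\phi:d\dot E_\phi|_{T_xS}=0\}$.

If some tangent $\phi$ has $d\dot E_\phi(x)\ne0$, a curve in this submanifold with velocity $\phi$ makes $x$ noncritical, and (R) holds. So we may assume that
$$d\dot E_\phi|_{T_xS}=0\ \Longrightarrow\ d\dot E_\phi(x)=0.\tag{9}$$

Put $Z=T_x(Gx)^\perp$. Suppose some $\phi$ has $d\dot E_\phi(x)=0$ and $B=D^2\dot E_\phi|_Z>0$. Along a corresponding curve, the Hessian on $Z$ is $A-\tau B+o(\tau)$. This is nondegenerate for small $\tau\ne0$, and (R) holds.

By duality, it remains to show that for any null $L$, every $v\in\mathcal V$ is tangent to $Gx$. For finite $G$ this is Lemma 5(i), which proves Theorem B(a).

In case (b), let $\mathcal O$ be the orbit of a non-split pair with $j\ne l$. Take $k=\operatorname{dist}(\cdot,\mathcal O)^2$ near $\mathcal O$ and $k=0$ near the other pair orbits. Lemma 5(ii) gives
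$$0=\sum_v\ \sum_{(x_a,x_b)\in\mathcal O}\lambda_a\lambda_b\,|(v_a,v_b)^\perp|^2,$$
where $\perp$ denotes the component normal to $\mathcal O$. The weights have one sign, so $(v_j,v_l)$ is tangent to $\mathcal O$. For diagonal and split pairs, this tangency follows from Lemma 5(i). This settles $N\le2$.

Now assume all $\lambda_j>0$. We must find linear maps with $v_j^i=\xi_ix_j^i$. This is not automatic when the $x_j^i$ fail to span the block. We construct a positive stress, in the sense of rigidity theory [11].

Consider families $A=(A^i)_{i\ge1}$ of symmetric $N\times N$ matrices, with inner product
$$\langle A,B\rangle=\sum_{i,j,l}\lambda_j\lambda_lA^i_{jl}B^i_{jl}.$$
Put $\operatorname{Gr}(x)^i_{jl}=x_j^i\cdot x_l^i$ and $q_A=\langle A,\operatorname{Gr}(\cdot)\rangle$. Define two subspaces:

* $U$ consists of those $A$ with $A^i_{jl}=A^{i'}_{ab}$ whenever some $g\in\widehat G$ maps $(x_j,x_l)$ to $(x_a,x_b)$ and block $i$ to block $i'$;
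* $\mathcal N=\{A:dq_A(x)=0\}=\{A:\sum_l\lambda_lA^i_{jl}x_l^i=0\text{ for all }i,j\}$.

Let $\pi_U$ and $\pi_{\mathcal N}$ be the orthogonal projections.

For $A\in U$, put $k(y,y')=\sum_iA^i_{jl}\,y^i\cdot y'^i$ near $K(x_j,x_l)$, and extend by invariance. This is well defined and admissible, and $E_k=q_A$ near $x$. Lemma 5(ii) for first-order $L$ shows that $dq_A(x)$ is one of the covectors $d\dot E_\phi(x)$. So (9) applies to $q_A$.

By the definition of the strata, $\operatorname{Gr}(S)\subset U$. Hence $q_{\pi_UB}=q_B$ on $S$ for every $B$. If $B\in\mathcal N$, then (9) gives $\pi_UB\in\mathcal N$. Thus $\pi_U$ preserves $\mathcal N$, and the two orthogonal projections commute.

The family $\delta$ with $\delta^i_{jl}=\delta_{jl}$ lies in $U$, because the points are distinct. So $A:=\pi_{\mathcal N}\delta$ lies in $U\cap\mathcal N$.

View each matrix as the kernel of a self-adjoint operator on $\mathbb R^N$ with weights $\lambda_j$. Our inner product is then the Hilbert–Schmidt product. Let $Z_i\subset\mathbb R^N$ be the span of the coordinate functions of $j\mapsto x_j^i$. The projection $\pi_{\mathcal N}$ is compression to the spaces $Z_i^\perp$. Since $\delta^i$ is positive definite, $A^i$ is positive semidefinite with kernel $Z_i$.

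Lemma 5(ii) now gives $0=Lq_A(x)=2\sum_vq_A(v)$. So the coordinate functions of $j\mapsto v^i_j$ lie in $Z_i$. This means $v_j^i=\xi_ix_j^i$, and hence $v\in T_x(Gx)$. Lemma 4 completes the proof. ∎

## 7. Proof of Theorem B(c)

Let $G$ be connected and $N=1$. Let $S$ be a component of an orbit-type stratum in $\mathcal D$, and put $Z=(T_xS)^\perp$.

In the normal space to $Gx$, the $G_x$-fixed vectors are exactly those tangent to $S$. So gradients of invariant functions are tangent to $S$. At a critical point, the Hessian has no mixed terms between $T_xS$ and $Z$. Since (R) assumes nondegeneracy along $S$, the duality argument of Section 6 is needed only on $Z$.

It therefore suffices to prove:
$$\text{a null $L$ with $\mathcal V\subset Z$ annihilates all smooth invariant functions at }x.\tag{10}$$
Indeed, (10) gives (T) by the slice theorem. Applying it to $\operatorname{dist}(\cdot,Gx)^2$ gives $\mathcal V\subset\{0\}$, and hence (R).

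Suppose first that $G$ is not transitive on the sphere. Let $\psi\in\mathcal B_*$, and apply Proposition 1 with $\omega=\omega_\varepsilon$. This set is smooth and connected. Its first Dirichlet eigenvalue is simple, with a positive invariant eigenfunction $e_1$. For fixed large $r_*$, put
$$M_\varepsilon(y)=\int_\omega\mathcal G_{\widetilde D}(y,r_*\sigma)\,e_1(\sigma)\,d\sigma .$$
The slowest-decaying term in the identity $Q_{\widetilde D}=0$ gives $L(M_\varepsilon^2)(x)=0$.

In $\{|y|<r_*\}$, the function $M_\varepsilon$ is positive, invariant and harmonic in $\widetilde D$, and vanishes on $\partial\widetilde D$. Normalize it by $M_\varepsilon(x)=1$, and put $z=R(\sigma_1)\sigma_1$.

Away from $Gz$, the boundaries converge to $\partial D$ in $C^1$, so they are uniformly Lipschitz. Carleson's estimate [12] bounds a positive harmonic function vanishing on a Lipschitz boundary patch, near a smaller patch, by a constant times its value at an interior reference point. Combine this with Harnack's inequality and the boundary Hölder estimate. A subsequence of $M_\varepsilon$ then converges to a positive invariant harmonic function on $D$ that vanishes continuously on $\partial D\setminus Gz$.

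This limit is the Poisson integral of an invariant measure on $Gz$. So it is a multiple of $p(y,z)=\int_GP(gy,z)\,dg$, where $P$ is the Poisson kernel of $D$. Hence $L(p(\cdot,z)^2)(x)=0$. Since $\partial_vp=0$ for $v\in Z$, we get $Lp(x,z)=0$. This holds for all $z$ in an open part of $\partial D$.

By unique continuation, $L_x\int_G\mathcal G_D(gx,y)\,dg=0$ for all $y$ in the connected set $D\setminus Gx$. As at the end of Proposition 3, $L$ annihilates invariant functions harmonic near $Gx$. By approximation, it annihilates all smooth invariant $u$ with $\Delta u(x)=0$. So $Lu(x)=\kappa\,\Delta u(x)$ on invariant functions, for some constant $\kappa$.

Choose $\phi$ with $\phi\cdot\nu>0$. Then (2) gives
$$\Delta\dot E_\phi(x)=-2\lambda_1^2\int_{\partial D}(\phi\cdot\nu)\,|\nabla_xP(x,z)|^2\,dz<0 .$$
Since $L$ is null, $\kappa=0$. This proves (10).

If $G$ is transitive, then $D$ is a ball or a shell, and we check (T) and (R) directly. Let $\phi$ move only the outer sphere outward. Then $-\dot E_\phi$ is a positive multiple of $\int P(\cdot,z)^2\,dz$, taken over that sphere. It is radial, positive and strictly subharmonic, and it vanishes on the inner sphere if there is one.

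Its radial derivative is therefore positive for $x\ne0$. This gives (T) there, and (R) is vacuous because the stratum is open. At $x=0$, (T) is vacuous, and the definite Hessian of $\dot E_\phi$ gives (R). ∎

## 8. Proof of Theorem C

**(a)** Let $\Omega$ be the unit ball. Every $\Omega_\psi$ is a centred ball; write $E_\rho$ for the function belonging to radius $\rho$. By (2),
$$\partial_\rho E_\rho(x)=-\int_{|z|=\rho}\Big(\sum_j\lambda_jP(x_j,z)\Big)^2dz .$$
This is unbounded as $x_1$ approaches the boundary. So there is $x^0\in\mathcal F\cap\Omega^2$ with $d_x\partial_\rho E_1(x^0)\ne0$.

Choose a smooth function $b$ with $b'(1)=\partial_\rho E_1(x^0)$ and $b''(1)\ne\partial_\rho^2E_1(x^0)$. Near $Gx^0$, the equation $\partial_\rho E_\rho(x)=b'(\rho)$ defines an invariant submersion $\rho(x)$. Put
$$f(x)=E_{\rho(x)}(x)-b(\rho(x)).$$
For every $\rho$ near $1$, the entire hypersurface $\{\rho(x)=\rho\}$ is critical for $f-E_\rho$. Its dimension is $2n-1$, whereas orbits have dimension at most $2n-3$.

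**(b)** Let $\Omega$ be a centred ball. The group $SU(2)$ is transitive on $S^3$, so every $\Omega_\psi$ is $O(4)$-invariant. Take $x^0\in\Omega^2$ with linearly independent $\mathbb R^4$-components. Put $f=A\operatorname{dist}(\cdot,O(4)x^0)^2$ near its $O(4)$-orbit.

For large $A$ and all small $\psi$, the function $f_\psi$ has a local minimum near $x^0$. Its $O(4)$-orbit is a critical manifold of dimension $5>\dim SU(2)$.

**(c)** Let $\Omega$ be the ball of radius $2$. On collision-free configurations near $S^3\times\{0\}$, put $f=A\sum_j\operatorname{dist}(x_j,S^3\times\{0\})^2$. Split $x=(x',x'')$ into two groups of six points, each with alternating weights. Then
$$f_\psi(x)=F(x')+F(x'')-2\sum_{j,l\le6}\lambda_j\lambda_lH_{\Omega_\psi}(x'_j,x''_l),$$
where $F$ is the corresponding $O(4)$-invariant function of six points.

Write $\mathbb R^4=\Pi_1\oplus\Pi_2$ as a sum of orthogonal planes. Let the symmetries of a regular hexagon act on $\Pi_1$ and relabel the points accordingly, and let $\pm1$ act on $\Pi_2$. The relabellings preserve or reverse all weights, so this group preserves $F$. Its fixed configurations are regular hexagons parallel to $\Pi_1$, parametrized by radius and height.

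For large $A$ and all small $\psi$, $F$ has a local minimum $x'$ in this family. By symmetry, $x'$ is a critical point of $F$. Let $x''$ be a rotated copy parallel to $\Pi_2$.

The potential $\sum_j\lambda_jH_{\Omega_\psi}(x_j',\cdot)$ changes sign under rotation of $\Pi_1$ by $\pi/3$. So it vanishes to third order on $\Pi_1^\perp$, which contains $x''$. The same holds with the two hexagons exchanged.

Take $\xi\in\mathfrak{so}(4)$ with $\xi\Pi_2\not\subset\Pi_2$. The configuration $e^{\tau\xi}x''$ remains critical for $F$, so
$$\nabla f_\psi(x',e^{\tau\xi}x'')=O(\tau^2).$$
Thus $(x',x'')$ is critical, and $(0,\xi x'')$ lies in the kernel of the Hessian. This vector is not tangent to the orbit, because a skew-symmetric map vanishing on $\Pi_1$ preserves $\Pi_2$. ∎
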